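# The Zero-Rate Reliability of Finite-State Channels with Hidden Stochastic States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-rate reliability of finite-state channels whose state is hidden and evolves at random in response to the input. The only hypothesis concerns the zeros of the channel law. For memoryless channels it says that the zero-error capacity vanishes, and when every transition can produce every output it holds whatever the state dynamics. The reliability is computable to any precision, although the capacity of the same class of channels is not. For the Gilbert–Elliott channel, Markov noise, and intersymbol interference with Markov fading, it equals the multi-letter expurgated exponent. In general it does not: an indecomposable three-state channel can exceed that exponent by a factor arbitrarily close to two.

## 1 Introduction

The classical bounds on the reliability function of a discrete memoryless channel (DMC) meet in two places: above the critical rate, and in the limit of zero rate. The second fact is Berlekamp's theorem, published with Shannon and Gallager in 1967 [15]. It shows that Gallager's expurgated bound [10] is tight at rate zero, and so identifies the Bhattacharyya distance as the design metric for low-rate codes. The theorem has since been extended to other memoryless settings, including classical–quantum channels [6] and a broad family of mismatched decoders [3].

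For finite-state channels (FSCs), the coding theorem goes back to Blackwell, Breiman and Thomasian [2], and the random coding bound is developed in [11, Section 5.9]. Low-rate achievable exponents were studied more recently by Cocco, Guillén i Fàbregas and Font-Segura [4]. The closest work to ours is that of Merhav [14]. He treated the zero-rate reliability when the state is a deterministic function of past inputs, under irreducibility and approachability assumptions. Such a channel is memoryless once the state sequence is regarded as the input, so the converse of [15] applies. This reduction is unavailable when the state is random and hidden, as in the burst-noise channels of Gilbert [12] and Elliott [9]. We know of no earlier determination of the zero-rate reliability in that setting.

This paper treats Gallager's general FSC model under one combinatorial hypothesis, which we call *tameness*. We assume neither indecomposability nor irreducibility, and the initial state may be known or unknown. There are three results.

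1. The zero-rate reliability exists and equals the value of a game (Theorem 1). The encoder chooses an ordered time-sharing schedule, nature chooses two state trajectories, and the payoff is a mean Chernoff distance.
2. This value is computable to any precision (Theorem 2). In contrast, the uncomputability of capacity, proved by Elkouss and Pérez-García [8], persists for tame channels.
3. Berlekamp's formula holds, in multi-letter form, for a class containing the standard burst-noise, fading and interference models. It fails for some indecomposable channels, by a factor approaching two (Theorem 3).

The difficulty is that the distance between codewords is not additive, and that the encoder can make the channel remember on any time scale. We use Simon's factorization forest theorem [16] to find, in an arbitrary code, short blocks on which the channel is effectively memoryless. A wringing argument in the manner of Dueck [7] and Ahlswede [1] then replaces Berlekamp's symmetrization. The idea of using factorization forests to approximate minimum path costs is due to Colcombet and Daviaud [5], and Section 4 adapts it to vector costs.

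Our formula is not single-letter in general, and the algorithm is not efficient. We do not determine the reliability of all non-tame channels; for these, Theorem 3(a) gives bounds.

## 2 Preliminaries

Let $P_e(R,n)$ be the least average error probability of a code of length $n$ with $\lceil e^{nR}\rceil$ messages. As in [14], put
$$
\mathcal E_0^+=\lim_{R\downarrow0}\limsup_{n\to\infty}\frac{-\ln P_e(R,n)}{n},\qquad
\mathcal E_0^-=\lim_{R\downarrow0}\liminf_{n\to\infty}\frac{-\ln P_e(R,n)}{n}.
$$
We write $\mathcal E_0$ when the two agree. For a DMC, Berlekamp's theorem reads
$$
\mathcal E_0=\max_Q\ \mathbb E\Big[-\ln\sum_y\sqrt{W(y|X)W(y|X')}\Big], \tag{1}
$$
where $X,X'$ are independent with law $Q$.

An FSC has a finite input alphabet $\mathcal X$, a finite state set $\mathcal S$ and an output alphabet $\mathcal Y$. In state $s$ and on input $x$, it emits $y$ and moves to state $t$ with probability $W(y,t|x,s)$. Continuous outputs are allowed, with densities and integrals in place of probabilities and sums. For an input word $u$ of length $|u|$, we write $W(y,t|u,s)$ for the probability of the output word $y$ and the final state $t$. The initial state has law $\mu$, so
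$$
P(y|x)=\sum_{s,t}\mu(s)W(y,t|x,s).
$$
A point mass $\mu$ models a known initial state. A law of full support models an unknown one, since the error probability is then within a constant factor of its worst case over $s$. Let $\mu_{\min}$ be the least positive value of $\mu$.

The *overlap* of two codewords is
$$
\omega(x,x')=\sum_y\min\{P(y|x),P(y|x')\}.
$$
Under maximum likelihood decoding, the error probability of a message is at most the sum of its overlaps with the other messages. Under any decoder, the error probabilities of two messages add up to at least their overlap.

**Pairs of states.** Let $\mathcal P=\mathcal S\times\mathcal S$, $\nu=|\mathcal P|$ and $\mathcal P_0=(\operatorname{supp}\mu)^2$. For words $u,u'$ of equal length, $p=(s,s')$, $q=(t,t')$ and $0<\lambda<1$, define
$$
T_\lambda(u,u')[p,q]=\sum_yW(y,t|u,s)^\lambda\, W(y,t'|u',s')^{1-\lambda},
$$
$$
\Omega(u,u')[p,q]=\sum_y\min\{W(y,t|u,s),W(y,t'|u',s')\}.
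$$
Entrywise, $\Omega\le T_\lambda\le1$, and the two matrices have the same zeros. The Boolean matrix $\beta(u,u')$ marking their nonzero entries is the *pattern* of $(u,u')$.

Since $z\mapsto z^\lambda$ and $z\mapsto z^{1-\lambda}$ are increasing and subadditive,
$$
\max_r T_\lambda(u,u')[p,r]\,T_\lambda(v,v')[r,q]\le T_\lambda(uv,u'v')[p,q]\le\sum_r T_\lambda(u,u')[p,r]\,T_\lambda(v,v')[r,q]. \tag{2}
$$
Hence $\beta(uv,u'v')=\beta(u,u')\beta(v,v')$, as a Boolean product. The left inequality in (2) also holds for $\Omega$. Fix $c\ge\max\{1,2\ln\nu\}$ such that the nonzero entries of all single-letter matrices $\Omega$ are at least $e^{-c}$. Then
$$
\beta(u,u')[p,q]=1\quad\Longrightarrow\quad\Omega(u,u')[p,q]\ge e^{-c|u|}. \tag{3}
$$

**Idempotent patterns.** An *edge* of a Boolean matrix $B$ is a pair $(p,q)$ with $B[p,q]=1$. A *path* through $B_1,\dots,B_k$ is a sequence $p_0,\dots,p_k$ in which $(p_{i-1},p_i)$ is an edge of $B_i$.

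Suppose $B^2=B$, so that the edges of $B$ form a transitive relation. Write $p\sim q$ if both $(p,q)$ and $(q,p)$ are edges. This is an equivalence relation on the states that have a loop, and we call its equivalence classes the *classes* of $B$. An edge $(p,q)$ is *internal* if $p\sim q$, and *transient* otherwise. A path through $B,\dots,B$ never returns to a state that it has left by a transient edge. Therefore
$$
\text{a path through }B,\dots,B\text{ uses at most }\nu\text{ transient edges.} \tag{4}
$$

For a pair $(u,u')$ with pattern $B$ and a class $C$ of $B$, define the Chernoff distance within $C$ by
$$
d^C_\lambda(u,u')=-\ln\sum_{p,q\in C}T_\lambda(u,u')[p,q].
$$
It is smooth and concave in $\lambda\in(0,1)$, and $|d^C_\lambda(u,u')|\le c|u|$. A path through $B,\dots,B$ with both ends in $C$ stays in $C$. So if all the pairs $(u_i,u_i')$ have pattern $B$ and $p,q\in C$, then (2) gives
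$$
T_\lambda(u_1\cdots u_N,u_1'\cdots u_N')[p,q]\le\exp\Big\{-\sum_{i=1}^N d^C_\lambda(u_i,u_i')\Big\}. \tag{5}
$$

## 3 Main Result

**Definition.** An FSC is *tame* if there is a homomorphism $\pi$ from input words, under concatenation, onto a finite monoid $\mathbb M$ with the following property. Whenever $|u|=|u'|$ and $\pi(u)=\pi(u')=g$, the pattern $\beta(u,u')$ depends only on $g$.

We denote this pattern by $\beta(g)$. Taking $u=u'$ shows that $\beta(gh)=\beta(g)\beta(h)$. Informally, $\pi(u)$ is a finite summary of $u$, and words with the same summary cannot be told apart by the zeros of the channel.

**Proposition 1.** *An FSC is tame in each of the following cases.*

*(a) No two of the nonzero measures $W(\cdot,t|x,s)$ are mutually singular.*

*(b) The set of $(y,t,s)$ with $W(y,t|x,s)=0$ does not depend on $x$.*

*A DMC is tame if and only if its zero-error capacity is zero.*

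*Proof.* In case (a), let $\pi(u)$ be the Boolean matrix recording which states can lead to which under $u$. Then $\beta(u,u')=\pi(u)\otimes\pi(u')$. In case (b), all pairs of letters have the same pattern $B$, and we take $\pi(u)=B^{|u|}$.

A DMC with vanishing zero-error capacity satisfies (a). Otherwise it has two non-confusable letters. For any $\pi$, there are two distinct words $u,u'$ of equal length in these letters with $\pi(u)=\pi(u')$, and then $\beta(u,u')=0\ne\beta(u,u)$. ∎

Case (a) puts no restriction on the state dynamics. It includes every FSC observed in additive Gaussian noise, and every channel of [14] with finite Bhattacharyya distances. Section 5 gives further tame channels.

We now define the game. A *stage* is a distribution $Q$ on words of a common length $\ell\ge1$, all having the same image $h=h^2$ under $\pi$. For an edge $(p,q)$ of $\beta(h)$, let
$$
\Phi_\lambda(Q;p,q)=
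\begin{cases}
\ell^{-1}\,\mathbb E\,d^C_\lambda(U,U') & \text{if }(p,q)\text{ is internal to the class }C,\\
0&\text{if }(p,q)\text{ is transient,}
\end{cases}
$$
where $U,U'$ are independent with law $Q$.

A *schedule* $\sigma$ consists of stages $Q_1,\dots,Q_k$ with lengths $\ell_j$ and idempotents $h_j$, positive weights $w_1,\dots,w_k$ summing to one, and *connectors* $g_0,\dots,g_k\in\mathbb M$. The weights are time fractions. The connectors represent fixed control words sent between stages.

A *route* of $\sigma$ is a path through
$$
\beta(g_0),\ \beta(h_1),\ \beta(g_1),\ \dots,\ \beta(h_k),\ \beta(g_k)
$$
that starts in $\mathcal P_0$. We denote its edge in $\beta(h_j)$ by $(p_j,q_j)$. Routes exist, because both copies of the channel can follow the same trajectory. Define
$$
V(\sigma)=\min_{\text{routes}}\ \sup_{0<\lambda<1}\ \sum_{j=1}^k w_j\,\Phi_\lambda(Q_j;p_j,q_j),\qquad F=\sup_\sigma V(\sigma). \tag{6}
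$$
Note that $|V(\sigma)|\le c$.

**Theorem 1.** *For every tame FSC and every initial law,*
$$
\mathcal E_0^+=\mathcal E_0^-=F.
$$

For a DMC there is only one route, symmetry and concavity give $\lambda=1/2$, and (6) reduces to (1). For a finite compound channel $\{W_s\}$ with positive entries, the classes are single pairs of states. Formula (6) then becomes
$$
\mathcal E_0=\sup_{\{w_j,Q_j\}}\ \min_{s,s'}\ \sup_\lambda\ \sum_jw_j\,\mathbb E_{Q_j\times Q_j}\Big[-\ln\sum_yW_s(y|X)^\lambda W_{s'}(y|X')^{1-\lambda}\Big],
$$
with each $Q_j$ a law on $\mathcal X$.

The converse needs the following decomposition, which is proved in the Appendix.

**Lemma 1.** *Let $\beta$ be a homomorphism from a finite monoid $\mathbb G$ into the Boolean matrices of order $\nu$, and let $0<\varepsilon<1$. There is an integer $N$, computable from $\varepsilon$, $|\mathbb G|$ and $\nu$, with the following property. Every sequence of $n\ge N$ elements of $\mathbb G$ can be cut into nonempty intervals, called alternately gaps and cores, whose products $g_0,h_1,g_1,\dots,h_k,g_k$ satisfy:*

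1. *$h_j^2=h_j$, $g_{j-1}h_j=g_{j-1}$ and $h_jg_j=g_j$ for each $j$.*
2. *Each core has length at most $N$, and the gaps have total length at most $\varepsilon n$. In particular, $k\le\varepsilon n$.*
3. *For every path through $\beta(g_0),\beta(h_1),\dots,\beta(g_k)$, the cores crossed by transient edges have total length at most $\varepsilon n$.*

Property 1 gives a *substitution rule*. If a path crosses a core by an edge internal to a class $C$, that edge may be replaced by any edge in $C\times C$. The result is still a path with the same ends, because the adjacent gaps absorb the change.

*Proof of Theorem 1.*

**Direct part.** Fix a schedule $\sigma$ and $\varepsilon>0$. Choose words $a_j$ with $\pi(a_j)=g_j$, and let $n_0$ be their total length. Put $N_j=\lfloor w_j(n-n_0)/\ell_j\rfloor$. A random codeword is
$$
a_0\,U_{1,1}\cdots U_{1,N_1}\,a_1\cdots a_{k-1}\,U_{k,1}\cdots U_{k,N_k}\,a_k,
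$$
with independent blocks $U_{j,i}\sim Q_j$. We pad it to length $n$ and let the decoder ignore the extra outputs.

For each route $\gamma$, choose $\lambda_\gamma$ for which the sum in (6) is at least $V(\sigma)-\varepsilon$. Given two codewords, expand their likelihoods over the states at the ends of the connectors and stages. Then apply
$$
\min\Big\{\sum_iA_i,\sum_{i'}A'_{i'}\Big\}\le\sum_{i,i'}\min\{A_i,A'_{i'}\},\qquad \min\{A,A'\}\le A^\lambda A'^{\,1-\lambda}.
$$
Only routes contribute. We use (5) on internal edges and $T_\lambda\le1$ elsewhere, and obtain
$$
\omega(X,X')\le\sum_\gamma e^{-D_\gamma},\qquad
D_\gamma=\sum_{j:\,p_j\sim q_j}\ \sum_{i=1}^{N_j}d^{C_j}_{\lambda_\gamma}(U_{j,i},U'_{j,i}),
$$
where $C_j$ is the class of $p_j$.

Each $D_\gamma$ is a sum of at most $n$ independent bounded terms, and its mean is at least $n(V(\sigma)-\varepsilon)-O(1)$. The number of routes does not depend on $n$. By Hoeffding's inequality there is $\delta>0$ such that, for large $n$,
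$$
\Pr\big\{\omega(X,X')>e^{-n(V(\sigma)-2\varepsilon)}\big\}\le e^{-\delta n}.
$$
For $R<\delta/2$, a union bound gives a code of rate $R$ containing no such pair. Its error probability is at most $e^{-n(V(\sigma)-2\varepsilon-R)}$. Hence $\mathcal E_0^-\ge F$.

**Converse part.** Fix $R>0$ and $0<\varepsilon<1/4$. Consider any code of rate $R$ and large length $n$, with average error probability $P_e$. The constants in $O(\varepsilon)$ below depend only on the channel.

*Step 1: a subcode with a common structure.* Choose $m$ with $m^{-1}\ln|\mathbb M|<R/2$. By appending fewer than $m$ letters, we may assume that $m$ divides $n$. Keep the messages whose error probability is at most $2P_e$; these are at least half of all messages. Any two of them satisfy
$$
\omega(x,x')\le4P_e. \tag{7}
$$

Cut each codeword into blocks of length $m$. By the pigeonhole principle, at least $e^{nR/3}$ of the retained messages have the same sequence of $n/m$ images under $\pi$. Keep only these, and apply Lemma 1 to that sequence. Every remaining codeword factors, at the same positions, as
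$$
a_0u_1a_1\cdots u_ka_k,\qquad\pi(a_j)=g_j,\quad\pi(u_j)=h_j,\quad \ell_j:=|u_j|\le Nm.
$$
By tameness, every pair of these codewords has pattern $\beta(g_j)$ on gap $j$ and pattern $\beta(h_j)$ on core $j$.

*Step 2: making the cores nearly pairwise independent.* Let $U_1,\dots,U_k$ be the cores of a uniformly chosen remaining message. Each takes at most $A=|\mathcal X|^{Nm}$ values. Let $b=\lceil\sqrt n\,\rceil$, and let $i_0,\dots,i_b$ be independent uniform indices in $\{1,\dots,k\}$. The chain rule gives
$$
\sum_{t=1}^b\mathbb E\,I(U_{i_0};U_{i_t}\mid U_{i_1},\dots,U_{i_{t-1}})\le\ln A .
$$
So there is a tuple $Z$ of fewer than $b$ cores with
$$
k^{-2}\sum_{i,j}I(U_i;U_j\mid Z)\le b^{-1}\ln A.
$$

The values of $Z$ shared by fewer than $n$ messages have total probability at most $nA^be^{-nR/3}$, which tends to zero. By Markov's inequality, some value of $Z$ is therefore shared by at least $n$ messages and satisfies, conditionally on that value,
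$$
k^{-2}\sum_{i,j}I(U_i;U_j)\le2b^{-1}\ln A .
$$
Restrict the code to these messages. Let $(U_j)$ and $(U'_j)$ be the cores of two independent uniform choices among them.

We have $I(U_i,U_i';U_j,U_j')=2I(U_i;U_j)$. Pinsker's inequality bounds the covariance of bounded functions by a constant times the square root of the mutual information. Hence
$$
\operatorname{Var}\sum_jf_j(U_j,U_j')=o(n^2), \tag{8}
$$
uniformly over functions $f_j$ bounded by any fixed constant.

*Step 3: a schedule, a route and a pair of codewords.* Let $Q_j$ be the law of $U_j$, and let $w_j=\ell_j/\sum_i\ell_i$. With the connectors $g_j$, these form a schedule. Take a route attaining the minimum in (6). Let $J$ be the set of stages where its edge is internal, and let $C_j$, $j\in J$, be the corresponding classes. Put
$$
D(\lambda)=\sum_{j\in J}d_\lambda^{C_j}(U_j,U_j'),\qquad\psi(\lambda)=\mathbb E\,D(\lambda).
$$
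The function $\psi$ is concave and $|\psi|\le cn$. Since $(1-\varepsilon)n\le\sum_j\ell_j\le n$, the definition of $F$ gives
$$
\sup_\lambda\psi(\lambda)\le n(F+c\varepsilon). \tag{9}
$$

From now on, let $\lambda$ maximize $\psi$ on $[\varepsilon,1-\varepsilon]$. There are only finitely many words of length at most $Nm$. So the summands of $D$ and their first two derivatives are bounded on this interval, uniformly in $n$.

The two random messages coincide with probability at most $1/n$. By (8) and Chebyshev's inequality, we can fix two distinct messages, with codewords $x,x'$ and cores $u_j,u_j'$, such that
$$
|D(\lambda)-\psi(\lambda)|\le\varepsilon n,\qquad|D'(\lambda)-\psi'(\lambda)|\le\varepsilon n. \tag{10}
$$

*Step 4: the overlap of this pair.* For $j\in J$, consider triples $(p,q,y)$ with $p=(s,s')\in C_j$, $q=(t,t')\in C_j$ and $y\in\mathcal Y^{\ell_j}$. Define two finite measures on these triples by
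$$
\rho_j(p,q,y)=W(y,t|u_j,s),\qquad\rho_j'(p,q,y)=W(y,t'|u_j',s').
$$
Let $\rho,\rho'$ be their products over $j\in J$. Then $e^{D(\lambda)}\rho^\lambda\rho'^{\,1-\lambda}$ is a probability law. Under it, $\zeta=\ln(\rho/\rho')$ has mean $-D'(\lambda)$ and variance $-D''(\lambda)=O(n)$.

The function $\tau(z)=\max\{\lambda z,-(1-\lambda)z\}$ is 1-Lipschitz. Jensen's inequality therefore gives
$$
\sum\min\{\rho,\rho'\}=e^{-D(\lambda)}\,\mathbb E\,e^{-\tau(\zeta)}\ge\exp\big\{-D(\lambda)-\tau(-D'(\lambda))-O(\sqrt n)\big\}.
$$

We claim that $\tau(-\psi'(\lambda))\le8c\varepsilon n$. If $\lambda$ is an interior maximizer, then $\psi'(\lambda)=0$. If $\lambda=\varepsilon$, then $\psi'(\lambda)\le0$, and concavity gives
$$
\tau(-\psi'(\lambda))=-\varepsilon\psi'(\varepsilon)\le\varepsilon\,\frac{\psi(\varepsilon)-\psi(1/2)}{1/2-\varepsilon}\le8c\varepsilon n.
$$
The case $\lambda=1-\varepsilon$ is symmetric. Together with (9) and (10), this shows that for large $n$,
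$$
\sum\min\{\rho,\rho'\}\ge e^{-n(F+O(\varepsilon))}. \tag{11}
$$

The sum in (11) ranges over the outputs and over at most $\nu^{2k}\le e^{c\varepsilon n}$ choices of edges. Fix the choice of edges with the largest contribution, and substitute these edges into the route. By the substitution rule, the result is again a route.

Bound $P(y|x)$ and $P(y|x')$ from below by keeping only the states that this route prescribes for the first and the second copy, respectively. The minimum of two products is at least the product of the minima. We apply this with all the cores in $J$ treated as one factor, and with each gap and each remaining core as a separate factor. The latter pieces have total length at most $2\varepsilon n$ by Lemma 1, and (3) applies to each of them. Thus
$$
\omega(x,x')\ge\mu_{\min}\,e^{-3c\varepsilon n}\sum\min\{\rho,\rho'\}.
$$

By (7) and (11), $-n^{-1}\ln P_e\le F+O(\varepsilon)+o(1)$, uniformly over codes. Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\mathcal E_0^+\le F$. ∎

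The proof also accommodates an input constraint $\sum_t\phi(x_t)\le n\Gamma$ on every codeword, where $\Gamma>\min\phi$. Extend $\phi$ additively to words. Let $F(\Gamma)$ be the supremum of $V(\sigma)$ over schedules whose cost $\sum_jw_j\,\mathbb E\phi(U_j)/\ell_j$ is at most $\Gamma$.

**Corollary 1.** *For a tame FSC,*
$$
F(\Gamma-)\le\mathcal E_0^-(\Gamma)\le\mathcal E_0^+(\Gamma)\le F(\Gamma+).
$$
*In particular, $\mathcal E_0(\Gamma)=F(\Gamma)$ at every continuity point of the monotone function $F(\cdot)$.*

*Proof.* For a schedule of cost less than $\Gamma$, a random codeword violates the constraint with exponentially small probability. This event can be added to the union bound in the direct part. In the converse, the cores cover all but a fraction $\varepsilon$ of each codeword, so the schedule of Step 3 has cost at most $\Gamma+O(\varepsilon)$. ∎

## 4 Computing the Reliability

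The supremum in (6) allows arbitrarily many stages of arbitrary length. We show that both can be bounded in advance.

**Theorem 2.** *For a tame FSC and $\varepsilon>0$, there is an integer $K_\varepsilon$, computable from $\varepsilon,c,\nu$ and $|\mathbb M|$, such that restricting (6) to schedules with $k\le K_\varepsilon$ and all $\ell_j\le K_\varepsilon$ lowers the supremum by at most $\varepsilon$.*

*Consequently, a single algorithm computes $\mathcal E_0$ to any prescribed precision for all tame FSCs with finite output alphabet and rational $W$ and $\mu$.*

We use the following lemma, proved in the Appendix. Consider Boolean matrices $B_1,\dots,B_k$ of order $\nu$, where each edge of $B_j$ has a label $f_j(p,q)\in[-1,1]^\kappa$. For weights $w_j\ge0$ and a path $\gamma=(p_0,\dots,p_k)$, put
$$
\operatorname{cost}_w(\gamma)=\sum_jw_jf_j(p_{j-1},p_j).
$$

**Lemma 2.** *There is an integer $K$, computable from $\varepsilon,\nu$ and $\kappa$, with the following property. For every probability vector $w$ there is a probability vector $w'$, supported on at most $K$ points of $\operatorname{supp}w$, such that for every path $\gamma$ some path $\gamma'$ with the same ends satisfies, coordinatewise,*
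$$
\operatorname{cost}_w(\gamma')\le\operatorname{cost}_{w'}(\gamma)+\varepsilon.
$$

*Proof of Theorem 2.* Take $\varepsilon<1/4$. It suffices to lose at most an absolute constant times $c\varepsilon$.

Let $G=\lceil1/\varepsilon\rceil$ and $\Lambda=\{i/G:0<i<G\}$. If $f$ is concave on $(0,1)$ and $|f|\le c$, then
$$
\sup f\le\max_\Lambda f+8c\varepsilon. \tag{12}
$$
Indeed, move from any $\lambda$ toward the farther of $1/4$ and $3/4$. A point of $\Lambda$ is met within a fraction $4/G$ of the way, and concavity applies.

*Step 1: few stages.* Given a schedule, label each edge of $\beta(h_j)$ by the vector $(\Phi_\lambda(Q_j;p,q)/c)_{\lambda\in\Lambda}$. Give the connectors weight zero and apply Lemma 2. Absorb the stages with $w'_j=0$ into the connectors. The new schedule has a bounded number of stages. By Lemma 2 and (12), its value is at least $V(\sigma)-9c\varepsilon$.

It remains to replace each stage $Q$, of length $\ell$ and idempotent $h$, by a stage of bounded length with the same idempotent. By (12), it is enough to lose only $O(c\varepsilon)$ in each $\Phi_\lambda$, $\lambda\in\Lambda$.

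*Step 2: few words in a stage.* Draw $u^1,\dots,u^M$ independently from $Q$. For each class $C$ and each $\lambda$, the average
$$
M^{-2}\sum_{i,i'}d^C_\lambda(u^i,u^{i'})/\ell
$$
differs from $\mathbb E\,d^C_\lambda(U,U')/\ell$ by at most $24c^2/M$ in mean square. Fix $M>24\nu G/\varepsilon^2$. Then some sample has error at most $c\varepsilon$ for all $C$ and all $\lambda\in\Lambda$. Fix such a sample.

*Step 3: short words.* Regard $(u^1,\dots,u^M)$ as a single word over $\mathcal X^M$. Map each word over $\mathcal X^M$ to the list of its $M$ images under $\pi$ and its $M^2$ pairwise patterns. This is a homomorphism onto a monoid $\mathbb G$ of bounded size. The patterns represent $\mathbb G$ by block-diagonal Boolean matrices of order $M^2\nu$.

Let $N$ be given by Lemma 1 for this representation. If $\ell<N$, nothing needs to be done. Otherwise the lemma gives cores $(v_j^1,\dots,v_j^M)$ of lengths $l_j\le N$. Give core $j$ the weight $w_j=l_j/\sum_il_i$, and give the gaps weight zero. In block $(i,i')$ of core $j$, label each edge internal to a class $C'$ by
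$$
\big(d_\lambda^{C'}(v_j^i,v_j^{i'})/l_j\big)_{\lambda\in\Lambda},
$$
and label transient edges by zero. Lemma 2, applied to the labels divided by $c$, gives weights $w'$ supported on at most $K$ cores, with $K$ bounded.

Put
$$
n_*=\big\lceil\varepsilon^{-1}\big(K(N+1)+(K+1)|\mathbb G|\big)\big\rceil .
$$
Repeat each core with $w'_j>0$ exactly $\lceil n_*w'_j/l_j\rceil$ times. Replace each stretch before, between and after these cores by a word of length less than $|\mathbb G|$ with the same image in $\mathbb G$. The resulting tuple $(\tilde u^1,\dots,\tilde u^M)$ has length $\tilde\ell\in[n_*,(1+\varepsilon)n_*]$. The cores are idempotent, so its image in $\mathbb G$ is unchanged. In particular, $\pi(\tilde u^i)=h$.

Fix $i,i'$, $\lambda\in\Lambda$, and states $p,q$ in a class $C$ of $\beta(h)$. Let $m_w$ be the least $\lambda$-coordinate of $\operatorname{cost}_w$ over paths from $p$ to $q$ in block $(i,i')$. Define $m_{w'}$ likewise. Lemma 2 gives
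$$
m_{w'}\ge m_w-c\varepsilon. \tag{13}
$$

Take a path attaining $m_w$. Using the substitution rule, replace each internal edge by the edge of its class with the largest entry of $T_\lambda$. That entry is at least $\nu^{-2}\exp(-d^{C'}_\lambda)$. The left side of (2), together with (3) and Lemma 1, now gives
$$
-\ell^{-1}\ln T_\lambda(u^i,u^{i'})[p,q]\le m_w+4c\varepsilon. \tag{14}
$$

For the new words, expand over the states at the ends of the repeated cores. There are at most $\nu^{2K}$ choices, and each contributing choice extends to a path through the old gaps and cores. The right side of (2) and inequality (5) give
$$
-\ln T_\lambda(\tilde u^i,\tilde u^{i'})[p,q]\ge n_*m_{w'}-cK(N+1)\ge\tilde\ell\,(m_{w'}-2c\varepsilon). \tag{15}
$$

Combine (13)–(15), and use $-\ln T_\lambda[p,q]\ge d^C_\lambda$ for the old words. Summing over $p,q\in C$ for the new words costs at most $2\ln\nu\le c\varepsilon\tilde\ell$. Hence
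$$
d^C_\lambda(\tilde u^i,\tilde u^{i'})/\tilde\ell\ \ge\ d^C_\lambda(u^i,u^{i'})/\ell-8c\varepsilon .
$$
The empirical law of $\tilde u^1,\dots,\tilde u^M$ is the required stage.

*Step 4: the algorithm.* A suitable $\pi$ can be found by enumeration. Each candidate can be checked, because the triples $(\pi(u),\pi(u'),\beta(u,u'))$ form a finite monoid generated by pairs of letters. For schedules of size at most $K_\varepsilon$, there are finitely many choices of $k,g_j,h_j,\ell_j$. For each choice, $V$ is $2c$-Lipschitz, in the $\ell_1$ norm, in $w$ and in each $Q_j$. A finite grid search, with (12), completes the computation. ∎

*Remark.* No such algorithm exists for the capacity of tame channels. In the channels of [8], a control input drives a probabilistic automaton that has reset and freeze letters. A data bit is delivered in accepting states and replaced by a fair bit otherwise. Let $v$ be the supremum of the acceptance probabilities. It is undecidable whether $v=1$ or $v\le1/2$ [8, Lemma 1].

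Follow such a channel by a fixed binary symmetric channel with rational crossover probability and capacity $C_*\in(0,\ln2)$. The result is tame by Proposition 1(a), and its capacity is $vC_*$. Indeed, $I(X^n;Y^n)\le n\ln2-H(Y^n|X^n,S^n)\le nvC_*$. Conversely, as in [8], this rate is approached by repeatedly resetting, sending a nearly optimal control word, and freezing for a long time.

## 5 The Gilbert–Elliott Channel and Other Merging Channels

We now ask when the Bhattacharyya distance remains the right metric. Let $\bar P$ be the channel law with a uniform initial state, and put
$$
d_B(u,u')=-\ln\sum_y\sqrt{\bar P(y|u)\bar P(y|u')},\qquad b_n=\sup_{Q\text{ on }\mathcal X^n}\mathbb E\,d_B(U,U'),
$$
with $U,U'$ independent of law $Q$. Since $\bar P(yy'|uv)\le|\mathcal S|\,\bar P(y|u)\bar P(y'|v)$,
$$
d_B(uv,u'v')\ge d_B(u,u')+d_B(v,v')-\ln|\mathcal S|. \tag{16}
$$
By Fekete's lemma,
$$
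E_B:=\lim_n\frac{b_n}{n}=\sup_n\frac{b_n-\ln|\mathcal S|}{n}
$$
exists in $[0,\infty]$. This is the multi-letter form of (1), that is, the multi-letter expurgated exponent at rate zero.

Call an FSC *merging* if, for some $r$ and every $a\in\mathcal X^r$, the edges of $\beta(a,a)$ form a rectangle $I_a\times J_a$. This condition involves only two copies of the channel fed with the same input. It is an analogue, for pairs of states, of Kaijser's subrectangularity condition for hidden Markov chains [13]. The following channels are merging, provided the Markov chain involved is irreducible and aperiodic.

- The Gilbert–Elliott channel with crossover probabilities less than one, including the case of a noiseless good state. Here $I_a=J_a=\mathcal P$.
- Additive Markov noise on a finite group. Here $I_a$ consists of the pairs of noise symbols with a common successor, and $J_a$ is the diagonal.
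- A finite-input Gaussian intersymbol interference channel whose taps are modulated by a hidden Markov chain. Here $I_a=\mathcal P$, and $J_a$ consists of the pairs whose two shift registers hold the last letters of $a$.

**Theorem 3.**

*(a) Every FSC satisfies $\mathcal E_0^-\ge E_B$. If $\mu$ has full support, then $\mathcal E_0^+\le2E_B$.*

*(b) Every merging FSC satisfies $\mathcal E_0=E_B$, for every initial law.*

*(c) For every $\delta>0$ there is a tame, indecomposable FSC with binary input, three states and uniform initial law for which $E_B>0$ and $\mathcal E_0\ge(2-\delta)E_B$.*

*Proof.* (a) We have $\omega\le|\mathcal S|e^{-d_B}$. Build codewords from independent blocks of length $\ell$, use (16), and truncate infinite block distances at an arbitrarily large constant. The concentration argument in the direct part of Theorem 1 gives $\mathcal E_0^-\ge(b_\ell-\ln|\mathcal S|)/\ell$.

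If $\mu$ has full support, the Cauchy–Schwarz inequality gives $\omega\ge\frac12\mu_{\min}^2e^{-2d_B}$. Among any $M$ codewords of length $n$, some two have $d_B\le b_nM/(M-1)$. Applying this to the better half of a code, as in (7), proves the upper bound.

(b) If some pair of words has the zero pattern, then $E_B=\infty$ and (a) suffices. Otherwise, for $|a|=|a'|=r$ and $|v|=|v'|$, the pattern
$$
\beta(ava',av'a')=\beta(a,a)\,\beta(v,v')\,\beta(a',a')
$$
is nonzero, so its edge set is $I_a\times J_{a'}$. The channel is therefore tame: let $\pi(u)$ record $u$ itself if $|u|<2r$, and its first and last $r$ letters otherwise.

Consider any stage $Q$, of length $\ell$. Its pattern is a rectangle $I\times J$, which has the single class $C=I\cap J$. This pattern equals $\beta(u,u)$ for $u\in\operatorname{supp}Q$, so $C$ is invariant under exchanging the two copies. Hence $\mathbb E\,d_\lambda^C=\mathbb E\,d^C_{1-\lambda}$, and by concavity the maximum is at $\lambda=1/2$.

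Now form $X$ and $X'$ from $N+2$ independent blocks of law $Q$ each, indexed from $0$ to $N+1$. All intermediate states of a path through these blocks lie in $C$. By (2) and (5),
$$
e^{-d_B(X,X')}\le\sum_{p,q}T_{1/2}(X,X')[p,q]\le\nu^4\exp\Big\{-\sum_{i=1}^Nd^C_{1/2}(U_i,U_i')\Big\}.
$$
Take logarithms and expectations, and let $N\to\infty$. This gives $\mathbb E\,d^C_{1/2}/\ell\le E_B$. So every $\Phi_\lambda$ is at most $E_B$, and $F\le E_B$. Theorem 1 and part (a) complete the argument.

(c) As in Kaijser's example of a filter that does not forget [13], we let the output reveal the motion of the state. Let $\mathcal S=\mathbb Z_3$ and $\mathcal X=\{0,1\}$. From state $s$, the next state $t$ is uniform. The states are thus i.i.d., and the channel is indecomposable. The output has three parts, independent given $(x,s)$:

- the increment $t-s$;
- a symbol equal to $s$ with probability $1-\alpha$, and to $s+1$ with probability $\alpha$;
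- three bits indexed by $\mathbb Z_3$, where bit $s$ is $x$ flipped with probability $\eta>0$ and the other two are independent fair bits.

The channel is tame by Proposition 1(b). Let $P_\theta$ be its law from the initial state $\theta$. Given the increments, $\theta$ determines all later states.

An output word possible under both $P_\theta$ and $P_{\theta+1}$ must show the symbol $s+1$ at every time, where $s$ is the state under $\theta$. This has probability $\alpha^n$ under $P_\theta$. For equal initial states, the overlap of two codewords at Hamming distance $d$ is at most $(4\eta(1-\eta))^{d/2}$.

Choose $\eta$ so small that $(4\eta(1-\eta))^{1/8}\le\alpha$. Then any two words at Hamming distance at least $n/4$ have $\omega\le9\alpha^n$. Codes with this minimum distance exist at positive rates, so
$$
\mathcal E_0\ge\ln(1/\alpha).
$$

On the other hand, every pair $x,x'$ satisfies
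$$
e^{-d_B(x,x')}\ge\frac13\sum_y\sqrt{P_0(y|x)P_1(y|x')}=\frac13\left[\sqrt{\alpha(1-\alpha)}\;\frac{(\sqrt\eta+\sqrt{1-\eta})^2}{2}\right]^n .
$$
Hence $E_B\le\frac12\ln\frac{4}{\alpha(1-\alpha)}$. By (a), $E_B\ge\mathcal E_0/2>0$. Thus $\mathcal E_0/E_B\to2$ as $\alpha\to0$. ∎

For a Gilbert–Elliott channel whose four state transition probabilities are all at least $\delta>0$, the convergence to $E_B$ is explicit. Here $\bar P(yy'|uv)\ge2\delta\,\bar P(y|u)\bar P(y'|v)$, so $b_n-\ln(2\delta)$ is subadditive. For every $n$, therefore,
$$
\frac{b_n-\ln2}{n}\le\mathcal E_0\le\frac{b_n-\ln(2\delta)}{n}.
$$

## Appendix

Both lemmas rest on the following result.

**Factorization forest theorem** (Simon [16]). *Every nonempty sequence in a finite monoid $\mathbb G$ is the sequence of leaves of an ordered tree of height at most $H=9|\mathbb G|$ with the following property. Label each node by the product of its leaves. Then every internal node has at least two children, and if it has more than two, they all have the same idempotent label.*

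Fix an integer $L\ge2$, and give the leaves nonnegative weights. Call a node *wide* if it has more than $L$ children. At a wide node, choose a residue class modulo $L$ whose children carry at most a fraction $1/L$ of the node's weight. Call these children *separators*.

The separators divide the other children into *chunks*, each with fewer than $L$ children. The first and last chunks, which may be empty, are *outer*. The others are *inner*, and each has a separator on both sides.

*Proof of Lemma 1.* Choose integers
$$
L\ge3H\nu/\varepsilon,\qquad N_0\ge3L^{2H}/\varepsilon,\qquad N\ge3N_0/\varepsilon.
$$
Cut the sequence into pieces of length $N_0$ and a shorter remainder. Give every leaf weight one, and process the tree of each piece from the root as follows.

- At an internal node that is not wide, process all the children.
- At a wide node of length $l$, declare every inner chunk of length at most $l/L$ to be a core. At most $L+1$ chunks remain; process their children.

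Everything outside the cores forms the gaps. Each core has an idempotent product, and is flanked by separators with that same product. This proves property 1 and shows that the gaps are nonempty.

At most $L^2$ children of any node are processed, so at most $L^{2H}$ leaves are reached in each piece. Nodes of equal depth are disjoint, so the separators of processed nodes occupy at most a fraction $H/L$ of each piece. The gaps consist of these leaves, these separators and the remainder. Each of the three contributes at most $\varepsilon n/3$. Cores have length at most $N_0$, so property 2 follows.

For property 3, refine the given path to a path through the individual terms of the sequence. If it crosses a core by a transient edge, it crosses one of that core's children by a transient edge. By (4), this happens for at most $\nu$ of the cores declared at any one wide node. These cores occupy at most a fraction $\nu/L$ of that node. Summing over depths gives total length at most $H\nu n/L\le\varepsilon n$. ∎

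*Proof of Lemma 2.* Use the factorization tree of $B_1,\dots,B_k$ in the monoid of Boolean matrices of order $\nu$.

Consider a change of weights from $w$ to $w'$ that preserves their total. Say that it has *error* $\delta$ if the conclusion of the lemma holds with $\varepsilon$ replaced by $\delta$ times that total. Errors add under successive changes. Changes of error $\delta$ made inside disjoint intervals have joint error $\delta$, because the ends of the paths are preserved.

We show that at any node one can rescale the children, with error at most $(2\nu+3)/L$, so that at most $A$ children keep positive weight. Here $A$ is computable from $L,\nu,\kappa$. Doing this from the root downward proves the lemma, with $L\ge(2\nu+3)H/\varepsilon$ and $K=A^H$.

Only wide nodes of positive weight need attention. Normalize the weight of such a node to one. First set the weights of the separators to zero and renormalize. This changes the cost of every path by at most $2/L$.

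Next, mark the two outer chunks. For $i=1,\dots,L-1$, also mark the first chunk at which the cumulative weight reaches $i/L$. The unmarked chunks form at most $L$ consecutive *groups*, each of weight at most $1/L$.

Define the *profile* of a chunk of weight $z>0$ to be the set of triples
$$
\big(p,\ q,\ \lfloor L\operatorname{cost}(\gamma)/z\rfloor\big),
$$
where $\gamma$ ranges over the paths through the chunk, $p$ and $q$ are the ends of $\gamma$, and the floor is taken coordinatewise. There are at most $\Theta=2^{\nu^2(2L+1)^\kappa}$ profiles.

In each group, keep one representative of each profile. Rescale it to carry the total weight of the chunks with that profile in the group, and give the other chunks weight zero. Leave the marked chunks unchanged. At most $A=L(L+1+L\Theta)$ children keep positive weight.

Now let $\gamma$ be any path through the node. Call a group *bad* if $\gamma$ crosses some child within its span by a transient edge. By (4), at most $\nu$ groups are bad. Leave $\gamma$ unchanged on their chunks and on the marked chunks. On these, its costs under the old and new weights differ by at most $2\nu/L$ in total.

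In any other group, all states of $\gamma$ at the boundaries of children lie in one class. On each chunk of positive old weight, use a path having the same ends and the same rounded normalized cost that $\gamma$ has on the chunk's representative. Such a path exists because the profiles agree. The old cost of these paths exceeds the new cost of $\gamma$ on the group by at most $1/L$ times the weight of the group.

The ends of the chunks have moved only within their classes. By transitivity, the pieces can be reconnected through the separators, which have weight zero. The outer chunks are untouched, so the resulting path has the same ends as $\gamma$. The total error is at most $(2+2\nu+1)/L$, as required. ∎
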